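\documentclass[runningheads]{llncs}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,enumitem,hyperref,cleveref}

\newenvironment{proofsketch}{\trivlist\item\emph{Sketch of Proof.}}{\endtrivlist}
\newenvironment{informaltheorem}{\trivlist\item\textbf{Theorem (Informal).}}{\endtrivlist}
\newcommand\E{\mathbb E}
\newcommand\I{\mathbb I}
\newcommand{\WEL}{\mathrm{WEL}}
\newcommand{\SPA}{\mathrm{SPA}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\REV}{\mathrm{REV}}

\title{Sharp Either-Or Guarantees for Distribution-Reporting Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A seller offers one item to $n$ buyers who strategically report their own value distributions. Let $\Lambda(n,T)$ be the infimum of all $\lambda$ for which an ex-ante truthful mechanism always earns either a $1/\lambda$ fraction of the optimal welfare or $T$ times the second-price revenue. Deng, Guan, Li, Wang and Zhang showed that $\Lambda(n,T)=\Theta(\log(nT))$, with bounds a factor of $1536$ apart. We determine $\Lambda$ up to an \emph{additive} constant: for all $n\geq2$ and $T\geq2$,
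\[
\Lambda(n,T)=\ln(n\ln n)+\ln(T\ln T)+O(1).
\]
We also identify the additive term up to $o(1)$ as $T\to\infty$, both for fixed $n$ and for $n\to\infty$ at any rate. For many buyers, our mechanism raises an entry fee and a per-use price together. For a fixed number of buyers, it is an ascending clock on the reported means. A simpler mechanism attains the optimal leading term in the multi-unit multi-demand setting.
\end{abstract}

\section{Introduction}
The revenue-optimal auction~\cite{Mye} is tuned to the buyers' value distributions. When a platform learns these distributions from the buyers' own behavior, a buyer may profit from pretending to have a different one. The distribution-reporting model captures this situation. Every buyer announces a distribution before seeing her value, and her later bids must follow it. A mechanism is ex-ante truthful if announcing the true distribution is always optimal.

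No such mechanism guarantees a fixed fraction of the optimal welfare $\WEL$, and none always improves on the second-price revenue $\SPA$ by a fixed factor~\cite{DGLWZ}. It is possible, however, to guarantee one or the other:
\begin{equation}\label{eq:goal}
\REV\geq\min\{\WEL/\lambda,\ T\cdot\SPA\}.
\end{equation}
This paper asks for the best $\lambda$, denoted $\Lambda(n,T)$, given the number of buyers $n$ and the target $T$.

\subsection{Paper Overview}

\subsubsection{Most Relevant Related Work.}
The distribution-reporting game is due to Tang and Zeng~\cite{TZ}. Either-or benchmarks were proposed by Guruganesh et al.~\cite{GMWW} for prior-independent auctions. Deng et al.~\cite{DGLWZ} combined the two and posed problem~\eqref{eq:goal}. Their Peer-Max mechanism charges a random entry fee for a second-price auction. For $T=2^K$ they proved
\[
\tfrac1{64}\log_2(nT)\leq\Lambda(n,T)\leq24\log_2(nT),
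\]
the first inequality for $K\geq6$ and the second for integers $K\geq1$. We know of no later improvement. We use their model, their ex-ante entry fees, and their observation that reporting a rescaled distribution amounts to reporting one number.

\subsubsection{Summary of Main Results.}
Our main result replaces the multiplicative gap by an additive one.
\begin{informaltheorem}
For all $n\geq2$ and $T\geq2$,
\[
\Lambda(n,T)=\ln n+\ln\ln n+\ln T+\ln\ln T+O(1).
\]
\end{informaltheorem}
The number $2$ in the condition on $T$ can be replaced by any constant above $1$. For $T\leq1$ the second-price auction already satisfies~\eqref{eq:goal}.

As $T$ grows, the additive gap closes too. Let $X_1,X_2,\dots$ be independent equal-revenue variables, that is, $\Pr[X_i>x]=1/x$ for $x\geq1$.
\begin{informaltheorem}
As $\min\{n,T\}\to\infty$,
\[
\Lambda(n,T)=\ln(nT)+\ln\ln(nT)+\ln\ln\min\{n,T\}+1+o(1).
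\]
For fixed $n\geq2$, as $T\to\infty$,
\[
\Lambda(n,T)=\ln T+\ln\ln T+C_n+o(1),\qquad C_n:=1+\E\ln(X_1+\dots+X_{n-1}).
\]
\end{informaltheorem}
For example, $C_2=2$ and $C_3=\frac32+2\ln2$. Our last result is explicit for all parameters and covers several units.
\begin{informaltheorem}
In the multi-unit multi-demand setting, the revenue $\min\{\WEL/\lambda,\,T\cdot\VCG\}$ can be guaranteed, where $\lambda>2$ solves $\lambda=2+\ln(nT)+2\ln\lambda$.
\end{informaltheorem}
This improves the welfare fraction of~\cite{DGLWZ} by a factor of at least $6$ for all $n,T\geq2$. The factor tends to $24/\ln2\approx34.6$, which is best possible. Proofs omitted or sketched in the main text are given in full in the Appendix.

\subsubsection{Outline of Technical Approach.}
A log-uniform entry fee collects a buyer's surplus at a cost, in probability, proportional to the logarithm of its range. This already gives the leading term. For the lower-order terms we use the fact that the price of the item can rise along with the fee at no further cost. We exploit this twice. First, we start \emph{below} the second price, which collects the second-price revenue almost for free. Second, we keep a reserve price for a long time at the values where a strong buyer displaces the others. She then pays for the second-price revenue that she creates, and the range of fees can be shortened.

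For fixed $n$ and large $T$, comparable buyers are each served with small probability, so the supply constraint is slack. What remains is a digital-goods problem, which we solve with an explicit clock.

Our hard instances rescale a two-point distribution by equal-revenue factors. The rare high value makes welfare nearly additive across buyers. The low value lets a strong buyer compete with the others' high values, which raises $\SPA$.

\subsection{Further Related Literature}
Micali and Valiant~\cite{MV} add a random multiple of the other buyers' welfare to VCG prices, and obtain a logarithmic fraction of the welfare without the strongest buyer. The multiplier in \Cref{sec:multi} follows their design. The conversion of lost utility into revenue by log-uniform scaling appears in Chawla, Teng and Tzamos~\cite{CTT}, following Balcan, Blum and Mansour~\cite{BBM}; \Cref{lem:sweep} is a variant of it. Inflated second prices were used by Fu et al.~\cite{FILS}.

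For digital goods, Goldberg et al.~\cite{GHKS} derived impossibility results from equal-revenue values. Chen, Gravin and Lu~\cite{CGL} showed that such distributions, on suitable supports, characterize the attainable monotone benchmarks. Their work motivated our clock, although we do not use their theorem. Hartline~\cite{Har} surveys robust mechanism design more broadly.

\section{Model and Preliminary}

\subsection{Distribution-reporting mechanism design}
We work in the model of~\cite{DGLWZ}. The values $v_i\sim F_i$ are independent, and each $F_i$ is a private distribution on $[0,\infty)$ with finite mean. Buyer $i$ reports a distribution $B_i$ from the same class, together with a private rule turning her value into a bid $b_i\sim B_i$. She receives the item with probability $x_i(\bm b;\bm B)$ and pays $p_i(\bm B)$. Her ex-ante utility is $\E[v_ix_i(\bm b;\bm B)]-p_i(\bm B)$. All rules are measurable.

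A mechanism is \emph{ex-ante IC} if $B_i=F_i$ and $b_i=v_i$ maximize this utility for every $\bm B_{-i}$. It is \emph{ex-ante IR} if truthful utilities are nonnegative, and \emph{feasible} if $\sum_ix_i\leq1$ everywhere. It is \emph{valid} if it has all three properties. Its revenue is then $\REV=\sum_ip_i(\bm F)$.

\subsection{Performance measurement}
Let $v_{(1)}\geq v_{(2)}\geq\cdots$ be the ordered values. We abbreviate $W=\WEL=\E v_{(1)}$ and $S=\SPA=\E v_{(2)}$.

\begin{definition}
Given $n$ and $T$, a number $\lambda>0$ is \emph{achievable} if some valid mechanism satisfies~\eqref{eq:goal} on every instance $\bm F$. The infimum of the achievable numbers is $\Lambda(n,T)$.
\end{definition}
Any number above an achievable one is achievable, and $\Lambda$ is nondecreasing in $T$. Throughout we write
\[
H=T\lambda,\qquad R=\lambda\cdot\REV,
\]
so that~\eqref{eq:goal} reads $R\geq\min\{W,HS\}$. We also put
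\[
\Phi(n,T)=\ln(nT)+\ln\ln(nT)+\ln\ln\min\{n,T\}.
\]
Note that $\Phi(n,T)-\ln(n\ln n)-\ln(T\ln T)\in[0,\ln2]$.

For buyer $i$, let $Q_i=\max_{j\neq i}v_j$, $r_i=\E Q_i$, $u_i=\E(v_i-Q_i)^+$ and $\mu_i=\E v_i$. Let $S_{-i}$ be the second-price revenue without her. Then
\begin{equation}\label{eq:basic}
W=r_i+u_i=S+\sum_ju_j,\qquad S_{-i}\leq S\leq r_i,\qquad S\leq S_{-i}+\E\min\{v_i,Q_i\}.
\end{equation}
Each of these relations holds pointwise, before expectations are taken.

\subsection{Impossibility results}\label{sec:hard}
Let $X_1,\dots,X_n$ be independent equal-revenue variables. Write $\Sigma_k=X_1+\dots+X_k$, $\Sigma=\Sigma_n$ and $\Sigma_{-i}=\Sigma-X_i$. Given $\gamma\in[0,1)$ and $q\in(0,1]$, we form a random instance by first drawing $\bm X$ and then letting $F_i$ be the law of
\[
v_i=X_i\bigl(\gamma+(1-\gamma)\xi_i/q\bigr),\qquad\xi_i\sim\mathrm{Bernoulli}(q).
\]
Thus $\mu_i=X_i$, and $W$ and $S$ are functions of $\bm X$. All our impossibility results come from the next lemma.

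\begin{lemma}\label{lem:caps}
Let $\lambda$ be achievable. For each $i$, let $h_i\in\{0\}\cup[1,\infty)$ be a function of $\bm X_{-i}$. Suppose that for every $\bm X$,
\begin{equation}\label{eq:caps}
(1-\gamma)\sum_i\min\{X_i,h_i\}\leq HS.
\end{equation}
Then
\[
\lambda\geq\frac{1-\gamma}{n}\sum_i\E\bigl[(1+\ln h_i)\,\I[h_i>0]\bigr]-nq.
\]
\end{lemma}

\section{Main Results: Single Item Setting}
As in~\cite{DGLWZ}, ``lower bound'' and ``upper bound'' refer to revenue. A lower bound is a mechanism, and it bounds $\Lambda$ from above.

\subsection{Tariff Mechanisms}
A \emph{tariff} for buyer $i$ consists of a fee $t\geq0$, a price $P=P(\bm b_{-i})\geq0$ and a rank limit $\kappa\in[n]$. If $\kappa<n$, the price must be at least the $\kappa$-th highest of the other bids. The buyer \emph{wins} under the tariff if $b_i>0$, $b_i\geq P$, and her bid is among the $\kappa$ highest, with ties broken by index. In particular, she wins if $b_i>P$ and loses if $b_i<P$. She \emph{accepts} the tariff if $\E_{\bm b\sim\bm B}(b_i-P)^+\geq t$.

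\begin{definition}
A \emph{tariff mechanism} gives each buyer $i$ a \emph{schedule}: a measure $\nu_i$ on tariffs, of total mass at most $\lambda$, that depends only on $\bm B_{-i}$. Its rules are
\[
x_i=\frac1\lambda\int_{\mathrm{accepted}}\I[i\text{ wins}]\,d\nu_i,\qquad
p_i=\frac1\lambda\int_{\mathrm{accepted}}\Bigl(t+\E_{\bm b\sim\bm B}\bigl[P\,\I[i\text{ wins}]\bigr]\Bigr)d\nu_i.
\]
\end{definition}
Taking $P=\max_{j\neq i}b_j$ and $\kappa=1$ gives the threshold-augmented second-price auctions of~\cite{DGLWZ}. In general, feasibility has to be checked separately.

\begin{lemma}\label{lem:ic}
Every tariff mechanism is ex-ante IC and ex-ante IR, and $x_i$ is nondecreasing in $b_i$.
\end{lemma}
\begin{proof}
Fix $\bm B_{-i}$, and hence $\nu_i$. Under one tariff, any strategy gives utility $0$ or $\E[(v_i-P)\I[i\text{ wins}]]-t$. Both are at most $(\E(v_i-P)^+-t)^+$, which is the truthful utility. Now integrate over $\nu_i$. Monotonicity is immediate.\qed
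\end{proof}

From now on reports are truthful. Every part of a schedule makes a nonnegative \emph{contribution} to $R$. For instance, fees $t\in[a,c]$ with price $Q_i$ and density $1/t$ contribute at least $(\min\{u_i,c\}-a)^+$.

\begin{lemma}\label{lem:sweep}
Suppose a schedule contains tariffs $(t_s,P_s)$, $s\in[s_0,s_1]$, with density $w(s)$. Suppose $t_s$ and $P_s(\bm b_{-i})$ are nondecreasing and Lipschitz in $s$, and for some $\beta>0$ we have $wt_s\geq\beta t_s'$ and $wP_s\geq\beta P_s'$ almost everywhere. Let $U(s)=(\E(v_i-P_s)^+-t_s)^+$. Then these tariffs contribute at least $\beta(U(s_0)-U(s_1))$.
\end{lemma}
\begin{proof}
Assume $U(s_0)>0$. The accepted tariffs form an interval $[s_0,s^*]$, and $U(s^*)=U(s_1)$. Hence
\[
\beta(U(s_0)-U(s_1))=\beta\int_{s_0}^{s^*}\bigl(t_s'+\E[P_s'\,\I[v_i>P_s]]\bigr)ds
\leq\int_{s_0}^{s^*}\bigl(t_s+\E[P_s\,\I[v_i>P_s]]\bigr)w(s)\,ds.
\]
The last integral is at most the contribution.\qed
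\end{proof}

\subsection{Lower bound}
\begin{theorem}\label{thm:many}
As $\min\{n,T\}\to\infty$, we have $\Lambda(n,T)\leq\Phi(n,T)+1+o(1)$.
\end{theorem}
\begin{proofsketch}
Buyer $i$ faces fees from $r_i/(n\ln n)$ up to a cap $c_i$. If no buyer's surplus reaches her cap, \Cref{lem:sweep} collects essentially all of $W$. A buyer who reaches her cap must pay $\min\{W,HS\}$ alone. The cap $Hr_i$ would ensure this, but it is wasteful when $\ln T$ is much smaller than $\ln n$. We use a cap of order $Hr_i\ln T/\ln n$ and collect the rest through reserve prices. When the other reports call for a larger cap, a separate random reserve earns enough to compensate for a lower density of small fees.
\end{proofsketch}

\begin{theorem}\label{thm:few}
For fixed $n\geq2$, as $T\to\infty$, we have $\Lambda(n,T)\leq\ln(T\ln T)+C_n+o(1)$.
\end{theorem}
\begin{proofsketch}
We sell the item outright for a fee. A clock rises, and buyer $i$ leaves when it passes $\mu_i$. Its stopping measure has mass at most $C_n+\ln H$, and an invariant shows that it collects $\sum_i\mu_i\geq W$ unless one mean is dominant. If no mean is dominant, the total allocation probability tends to zero. If one is dominant, only that buyer is served.
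\end{proofsketch}

\subsection{Upper bound}
The following bounds hold for all valid mechanisms, not only tariff mechanisms.
\begin{theorem}\label{thm:upper}
\begin{enumerate}[label=(\alph*)]
\item As $\min\{n,T\}\to\infty$, we have $\Lambda(n,T)\geq\Phi(n,T)+1-o(1)$.
\item For fixed $n\geq2$, as $T\to\infty$, we have $\Lambda(n,T)\geq\ln(T\ln T)+C_n-o(1)$.
\item For fixed $T>1$, as $n\to\infty$, we have $\Lambda(n,T)\geq\ln(n\ln n)-O(1)$.
\end{enumerate}
\end{theorem}
\begin{proofsketch}
In the instances of \Cref{sec:hard}, every mechanism has average revenue at most $n$. For (a), one large $X_i$ raises $S$ to about $n\ln\min\{n,T\}$, so \Cref{lem:caps} applies with $h_i\approx Hn\ln\min\{n,T\}$. For (b), it raises $S$ to about $\Sigma_{-i}$. For (c), we choose $q$ so that $S$ is typically close to $n$.
\end{proofsketch}

Together these results give the main theorem.
\begin{theorem}\label{thm:main}
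Fix $T_0>1$. Uniformly over $n\geq2$ and $T\geq T_0$,
\[
\Lambda(n,T)=\ln(n\ln n)+\ln(T\ln T)+O(1).
\]
Moreover, $\Lambda(n,T)=\Phi(n,T)+1+o(1)$ as $\min\{n,T\}\to\infty$, and $\Lambda(n,T)=\ln(T\ln T)+C_n+o(1)$ for fixed $n$ as $T\to\infty$.
\end{theorem}
\begin{proof}
The last two statements follow from \Cref{thm:many,thm:few,thm:upper}. Suppose the error in the first tends to infinity in absolute value along some sequence. Pass to a subsequence on which $n$ is constant or tends to infinity, and $T$ is bounded or tends to infinity. The last two statements rule out $T\to\infty$. If both are bounded, then so is $\Lambda$, by \Cref{thm:multi} below. If only $T$ is bounded, then $\Lambda(n,T_0)\leq\Lambda(n,T)\leq\Lambda(n,T_1)$ for any large constant $T_1$. By \Cref{thm:upper}(c) and \Cref{thm:many}, this gives $\Lambda(n,T)=\ln(n\ln n)+O(1)$. Each case is a contradiction.\qed
\end{proof}

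\section{Generalization: Multi-Unit Multi-Demand Setting}\label{sec:multi}
Suppose now that several identical units are for sale, and buyer $i$ has value $v_i$ per unit up to a public capacity. Let $W$ be the expected optimal welfare and $r_i$ the expected optimal welfare without buyer $i$. Her expected VCG utility is $u_i=W-r_i\geq0$. So the expected VCG revenue satisfies $\VCG=W-\sum_ju_j\leq r_i\leq W$.

The Peer-Welfare mechanism of~\cite{DGLWZ} draws $\alpha\geq0$ and runs VCG on all bids. If $u_i\geq\alpha r_i$, buyer $i$ keeps her VCG outcome and pays an extra $\alpha r_i$. Otherwise she receives and pays nothing. This is valid for every distribution of $\alpha$~\cite{DGLWZ}. A continuous distribution in the style of~\cite{MV} gives the following bound.

\begin{theorem}\label{thm:multi}
Let $n\geq2$ and $T\geq1$, and let $\lambda>2$ solve $\lambda=2+\ln(nT)+2\ln\lambda$. Some Peer-Welfare mechanism earns at least $\min\{W/\lambda,\,T\cdot\VCG\}$ on every instance.
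\end{theorem}
\begin{proof}
Let $\alpha=0$ with probability $1/(\lambda-1)$, and give $\alpha$ density $1/((\lambda-1)\alpha)$ on $[1/(n\lambda),T\lambda]$. The total mass is $(1+\ln(nT\lambda^2))/(\lambda-1)=1$. We have
\[
(\lambda-1)\REV\geq\VCG+\sum_i\Bigl(\min\{u_i,T\lambda r_i\}-\frac{r_i}{n\lambda}\Bigr)^+.
\]
If $u_i\geq T\lambda r_i$ for some $i$, the right side is at least $(\lambda-1)Tr_i\geq(\lambda-1)T\cdot\VCG$. Otherwise it is at least $\VCG+\sum_iu_i-W/\lambda=(\lambda-1)W/\lambda$.\qed
\end{proof}

Here $\lambda=(1+o(1))\ln(nT)$. By \Cref{thm:main}, this leading term is optimal already for one unit. For $s=\log_2(nT)\geq2$ we also have $4s\geq2+s\ln2+2\ln(4s)$. Hence $\lambda\leq4\log_2(nT)$, compared with $24\log_2(nT)$ in~\cite{DGLWZ}.

\section{Conclusion}
We determined the optimal either-or guarantee up to an additive constant for all $n,T\geq2$, and up to $o(1)$ as $T\to\infty$. We have not found the additive constant for fixed $T$ and $n\to\infty$, nor an exact formula for finite parameters. Our hard instances are not regular, so the sharp answer for regular distributions is also open.

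\appendix

\section{Missing Proofs in Section 2}
\subsection{Proof of \Cref{lem:caps}}
\begin{proof}
We first show that $\E_{\bm X}[\REV]\leq n$ for every valid mechanism. Fix $i$ and $\bm X_{-i}$. When $X_i=a$, let $U(a)$, $p(a)$ and $a\chi(a)$ be buyer $i$'s truthful utility, payment and expected value received. Then $\chi(a)\in[0,1]$ and $p(a)=a\chi(a)-U(a)$.

Type $a'$ can imitate type $a$ by rescaling her bids, so $U(a')\geq U(a)+(a'-a)\chi(a)$. Thus $U$ is convex and $1$-Lipschitz, with $U'=\chi$ almost everywhere. Using IR,
\[
\E\,p(X_i)=\int_1^\infty\frac{aU'(a)-U(a)}{a^2}\,da=\lim_{a\to\infty}\frac{U(a)}a-U(1)\leq1.
\]
Also $p$ is nondecreasing, $p(1)\leq1$ and $\E[p(X_i)-p(1)]\leq1$, so $\E\,p(X_i)^+\leq2$. We may therefore average over $\bm X_{-i}$ and sum over $i$, which gives $\E[\REV]\leq n$. Hence $n\lambda\geq\E\min\{W,HS\}$.

Nonnegative numbers satisfy $\max_ia_i\geq\sum_ia_i-\sum_{i<j}\min\{a_i,a_j\}$. Taking $a_i=X_i\xi_i/q$ gives
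\[
W\geq(1-\gamma)(\Sigma-\Delta),\qquad\Delta=q\sum_{i<j}\min\{X_i,X_j\}.
\]
With~\eqref{eq:caps}, this yields $\min\{W,HS\}\geq(1-\gamma)\sum_i\min\{X_i,h_i\}-\Delta$. Finally, $\E\Delta=qn(n-1)$, and $\E\min\{X_i,h\}=1+\ln h$ for $h\geq1$.\qed
\end{proof}

\section{Missing Proofs in Section 3}
\subsection{Proof of \Cref{thm:many}}
\begin{proof}
Fix $\varepsilon\in(0,1)$ and let $\lambda=\Phi(n,T)+1+10\varepsilon$. We show that $\lambda$ is achievable once $\min\{n,T\}$ is large in terms of $\varepsilon$. All estimates are uniform over instances. Put
\[
L=\ln n,\qquad\ell=\ln\min\{n,T\},\qquad k=\lceil\sqrt L\rceil,\qquad A=L^2.
\]
Since $\lambda/\ln(nT)\to1$,
\begin{equation}\label{eq:budget}
\lambda=1+\ln(nH\ell)+10\varepsilon-o(1).
\end{equation}
Call $T$ \emph{large} if $\ln T\geq L-L^{3/4}$; then $\ell=(1-o(1))L$. Otherwise call $T$ \emph{small}; then $\ell=\ln T$ and $L\leq\lambda\leq3L$.

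\medskip\noindent\textbf{Step (A): the schedules.}
Fix buyer $i$ and drop her index. If $r=0$, her schedule is empty. Otherwise let $\theta=r/L$ and $G(z)=\Pr[Q>z]$, and let $Q'$ be the $k$-th highest of the other values. If $T$ is large, put $y=0$ and $c=(1+\varepsilon)Hr$. If $T$ is small, put
\begin{gather*}
z_1=T\ell^2\theta,\qquad\phi(z)=\min\{1,\sqrt{z_1/z}\},\qquad Y=\frac1\ell\Bigl(S_{-i}+\int_0^\infty\phi\,G\,dz\Bigr),\\
y=\min\{Y/\theta,\ 1+\ln L\},\qquad c=(1+\varepsilon)H\ell\theta e^{y-1}.
\end{gather*}
In both cases put
\[
\beta=1+\frac{1+\varepsilon-y}{L}\in\Bigl[1-\frac{\ln L}L,\ 2\Bigr].
\]
Call the buyer \emph{boosted} if $T$ is small and $y<1+\ln L$. Then
\begin{equation}\label{eq:cap}
c\geq(1+\varepsilon)T\ell re^{y-1}\ \text{ if she is boosted},\qquad c\geq(1+\varepsilon)Hr\ \text{ otherwise}.
\end{equation}
For a boosted buyer let $\sigma=\max\{1,y/4\}$, $z_0=\sigma^2z_1$ and $m(z)=1+4HG(z)\I[z\geq z_0]$. For any other buyer let $m\equiv1$.

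The schedule has four parts. The rank limit is $k$ in part (I) and $1$ elsewhere.
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item For $s\in[1,e^{L^{2/3}}]$: fee $s\theta/n$ and price $\max\{sQ/A,Q'\}$, with density $\beta/s$. There is also an atom of mass $2/k$ with fee $0$ and price $\max\{Q/A,Q'\}$.
\item For $z\in[\theta/\ell,Z]$: price $\max\{Q,z\}$ and fee
\[
t(z)=t_1\exp\Bigl(\int_{\theta/\ell}^z\frac{m(x)}x\,dx\Bigr),\qquad t_1=e^{L^{2/3}}\theta/n,
\]
with density $\beta m(z)/z$. The endpoint $Z$ is defined by $t(Z)=r$.
\item For $t\in[r,c]$: fee $t$ and price $Q$, with density $1/t$. There are also three atoms with price $Q$. Their fees are $\varepsilon r$, $r/\varepsilon$, $Hr/\varepsilon$, and their masses are $\varepsilon$, $2\varepsilon$, $\varepsilon$, respectively.
\item This part is present only if $T$ is small, and its fees are $0$. Let $\omega=(1+\varepsilon)^2$. The price $Q$ has mass $\omega/\ell$. For $z\geq\theta$, the price $\max\{Q,z\}$ has density $\omega\phi(z)/(\ell z)$.
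\end{enumerate}
All of this depends only on the other buyers' reports. The continuous families in (I) and (II) satisfy the hypotheses of \Cref{lem:sweep} with the given $\beta$.

\medskip\noindent\textbf{Step (B): validity.}
The continuous families in (I) and (II) have total mass
\[
\beta\ln(nL)=\ln(nL)+1+\varepsilon-y+o(1).
\]
If $T$ is small, (III) has mass at most $\ln(H\ell/L)+y-1+5\varepsilon$, and (IV) has mass $\omega(3+\ln(T\ell^2))/\ell\leq1+3\varepsilon+o(1)$. If $T$ is large, (III) has mass at most $\ln H+5\varepsilon$. In both cases the total is at most $1+\ln(nH\ell)+9\varepsilon+o(1)$. This is below $\lambda$ by~\eqref{eq:budget}.

For feasibility, take any nonzero bid profile and let $j$ be the top bidder. Every price is at least $Q/A$. So if $b_{(1)}>Ab_{(2)}$, only $j$ can win.

Suppose $b_{(1)}\leq Ab_{(2)}$. Then $j$ loses all tariffs of (I) with $s>A^2$, and these have mass $\beta_j(L^{2/3}-4\ln L)\geq L^{2/3}/2$. Fewer than $k$ other buyers can win anything. Each of them wins only in (I), at the atom or with $s\leq A$, which is mass at most $5\ln L$. Hence
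\[
\lambda\sum_ix_i\leq\lambda-L^{2/3}/2+5k\ln L\leq\lambda.
\]
By \Cref{lem:ic}, the mechanism is valid.

It remains to prove $R\geq\min\{W,HS\}$. We may assume $S>0$, so that all $r_i$ are positive.

\medskip\noindent\textbf{Step (C): revenue when some buyer has $u\geq c$.}
Her continuous family in (III) contributes at least $c-r$. If she is not boosted, this is at least $Hr\geq HS$ by~\eqref{eq:cap}. If $u\geq Hr/\varepsilon$, the last atom of (III) contributes at least $Hr$. So assume that she is boosted and $u<Hr/\varepsilon$.

\smallskip\noindent\textbf{case (C.1):} She rejects the last tariff of (II). By \Cref{lem:sweep}, part (II) contributes at least
\[
\beta(u-\theta/\ell-t_1)\geq\beta(u-r)\geq u-r-yu/L\geq u-r-3yTr/\varepsilon.
\]
By~\eqref{eq:cap}, $c\geq T\ell r\max\{y,1/e\}\geq3r+3yTr/\varepsilon$. Adding $c-r$ gives $R\geq u+r=W$.

\smallskip\noindent\textbf{case (C.2):} She accepts the last tariff of (II), and hence all of them. Since she is boosted, $S_{-i}+\int\phi G=\ell\theta y$. On $(0,z_0]$ we have $\phi\geq1/\sigma$, so
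\begin{equation}\label{eq:low}
S_{-i}+\int_0^{z_0}G\,dz\leq\sigma\ell\theta y\leq\ell\theta e^{y-1},\qquad G(z_0)\leq\frac{\sigma\ell\theta y}{z_0}\leq\frac4{T\ell}\leq\frac12.
\end{equation}
On $[z_0,\infty)$ we have $1/z\leq\phi(z)/(\sigma z_1)$, so
\[
\int_{z_0}^\infty\frac{G(z)}z\,dz\leq\frac{\ell\theta y}{\sigma z_1}\leq\frac4{T\ell}.
\]
The equation $t(Z)=r$ therefore gives $\ln(nL)-L^{2/3}\leq\ln(Z\ell/\theta)+16\lambda/\ell$. It follows that
\[
\ln\frac Z{Tr}\geq L-\ell-L^{2/3}-\ln\ell-\frac{48L}\ell\geq3\ln L.
\]
For the last inequality, use $48L/\ell\leq L/4$ if $\ell\leq L/2$. Otherwise use $48L/\ell\leq96$ and $L-\ell\geq L^{3/4}$.

By Markov's inequality, $G(Z)\leq r/Z\leq1/(TL^3)$. Also $\mu_i\leq W\leq2Hr/\varepsilon$. Hence $HG(Z)\mu_i\leq Tr$.

Let $\bar F(z)=\Pr[v_i>z]$, and let $J=\int_{[z_0,Z]}\bar FG\,dz$, which is $0$ if $z_0>Z$. Independence gives $\E\min\{v_i,Q\}=\int_0^\infty\bar FG\,dz$. By~\eqref{eq:basic} and~\eqref{eq:low},
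\[
HS\leq H\ell\theta e^{y-1}+HJ+HG(Z)\mu_i\leq\frac c{1+\varepsilon}+HJ+Tr\leq(c-r)+HJ,
\]
where the last step uses~\eqref{eq:cap}.

Under tariff $z$ of (II) she pays at least $z\Pr[v_i>z\geq Q]=z\bar F(z)(1-G(z))$. For $z\geq z_0$ we have $\beta m(1-G)\geq HG$, because $\beta\geq1/2$ and $G\leq1/2$. So (II) contributes at least $HJ$, and $R\geq HS$.

\medskip\noindent\textbf{Step (D): revenue when $u_i<c_i$ for all $i$.}
Let $e_i=(u_i-r_i)^+$. The continuous family in (III) contributes at least $e_i$. Let $D_i\geq0$ be the sum of buyer $i$'s utility drops along (I) and (II). These two families contribute at least $\beta_iD_i$.

Let $U_i^0$ be her utility at the start of (I). At the end of (I) her utility is at most $(u_i-t_{1,i})^+$. At the start of (II) it is $(u_i-d_i-t_{1,i})^+$, where
\[
d_i=\int_0^{\theta_i/\ell}\Pr[v_i>z\geq Q_i]\,dz.
\]
At the end of (II) it is at most $e_i$. Therefore $D_i+e_i\geq U_i^0-d_i$. For each $z$ the events $\{v_i>z\geq Q_i\}$ are disjoint, so $\sum_id_i\leq W/(L\ell)$.

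Put $\pi=\E\bigl[v_{(k+1)}\I[v_{(k+1)}>v_{(1)}/A]\bigr]$. Counting only the top buyer's surplus in each realization,
\[
\sum_iU_i^0\geq\E\bigl[v_{(1)}-\max\{v_{(2)}/A,v_{(k+1)}\}\bigr]-\sum_i\frac{\theta_i}n\geq W-\frac WA-\pi-\frac WL.
\]
Consequently
\begin{equation}\label{eq:drops}
\sum_i(D_i+e_i)\geq W'-\pi,\qquad W'=W-\frac WL\Bigl(1+\frac1\ell+\frac1L\Bigr).
\end{equation}
When $v_{(k+1)}>v_{(1)}/A$, each of the top $k$ buyers wins at the atom of (I) and pays at least $v_{(k+1)}$. These atoms thus contribute at least $2\pi$.

\smallskip\noindent\textbf{case (D.1):} Some $u_j\geq r_j/\varepsilon$. Part (III) of her schedule contributes at least $e_j+2r_j=W$.

\smallskip\noindent\textbf{case (D.2):} Some $u_j\in[\varepsilon r_j,r_j/\varepsilon)$. Her first atom in (III) contributes at least $\varepsilon^2r_j\geq\varepsilon^3W/2$. With~\eqref{eq:drops}, we get $R\geq(1-\ln L/L)W'+\varepsilon^3W/2\geq W$.

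\smallskip\noindent\textbf{case (D.3):} All $u_i<\varepsilon r_i$. Then $e_i=0$ and $W/(1+\varepsilon)\leq r_i\leq W$. If $T$ is large, put $\bar Y=0$. If $T$ is small, define $\bar\phi$ like $\phi$ with $W$ in place of $r$, and put
\[
\bar Y=\frac1\ell\Bigl(S+\E\int_0^{v_{(1)}}\bar\phi\,dz\Bigr).
\]
Then $Y_i\leq\bar Y$ and $\phi_i\geq\bar\phi/(1+\varepsilon)$ for all $i$. In (IV), the top buyer $j$ pays at least $z$ at every reserve $z\in[\theta_j,v_{(1)}]$. So (IV) contributes at least $(1+\varepsilon)\bar Y-\omega W/(L\ell)$ in total. This bound holds trivially when $T$ is large.

In both cases $y_i/L\leq(1+\varepsilon)\bar Y/W$. Hence $\beta_*=\min_i\beta_i$ satisfies
\[
1+\frac{1+\varepsilon}L-(1+\varepsilon)\frac{\bar Y}W\leq\beta_*\leq2.
\]
Adding the contributions gives
\[
R\geq\beta_*(W'-\pi)+2\pi+(1+\varepsilon)\bar Y-\frac{\omega W}{L\ell}
\geq\Bigl(1+\frac{1+\varepsilon}L\Bigr)W'-\frac{\omega W}{L\ell}
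=W+\frac{\varepsilon-o(1)}LW\geq W.
\]
This completes the proof.\qed
\end{proof}

\subsection{Proof of \Cref{thm:few}}
\begin{proof}
Fix $\varepsilon>0$. Let $\lambda=\ln(T\ln T)+C_n+\varepsilon$ and $A=\ln T$, with $T$ large. All tariffs have price $0$ and rank limit $n$, so buyer $i$ accepts exactly the fees $t\leq\mu_i$. Put $a_i=\sum_{j\neq i}\mu_j$. Then $W\leq\mu_i+a_i$ and $S\leq a_i$.

\medskip\noindent\textbf{Step (A): the clock.}
For $b\geq0$ and $k\geq1$, with $\Sigma_0=0$, define
\[
g_{k-1}(b)=\E\ln(b+\Sigma_{k-1}),\qquad m_k(b)=1+\ln H+\E\Bigl[\ln(b+\Sigma_{k-1})-\frac b{b+\Sigma_{k-1}}\Bigr].
\]
Thus $m_1(b)=\ln(Hb)$, with $m_1(0)=-\infty$, and $m_k\geq\ln H$ for $k\geq2$. Also $m_k(0)\leq C_n+\ln H$ for $k\leq n$.

The function $f(b,x)=\ln(b+x)-b/(b+x)$ is nondecreasing in each variable, and $f(b,x+1)\geq f(b+1,x)$. Therefore
\begin{equation}\label{eq:mono}
m_k\text{ is nondecreasing},\qquad m_k(b)\geq m_{k-1}(b+1)\quad(k\geq2).
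\end{equation}
For $z>0$ let
\[
k_i(z)=1+|\{j\neq i:\mu_j\geq z\}|,\qquad s_i(z)=\sum_{j\neq i:\,\mu_j<z}\mu_j,\qquad M_i(z)=\bigl(m_{k_i(z)}(s_i(z)/z)\bigr)^+.
\]
By~\eqref{eq:mono}, $M_i$ is nonincreasing. It is left-continuous and vanishes for large $z$. Let $\rho_i$ be the measure on $(0,\infty)$ with $\rho_i([z,\infty))=M_i(z)$. It depends only on the other reports and has mass at most $C_n+\ln H$.

\medskip\noindent\textbf{Step (B): the clock collects the sum of the means.}
We claim that if $\mu_i\leq Ha_i$ for all $i$, then
\begin{equation}\label{eq:clock}
\sum_i\int_{(0,\mu_i]}z\,d\rho_i(z)\geq\sum_i\mu_i.
\end{equation}
Let $V_0(z,a)=a$ and $V_k(z,a)=a+kz(1+\ln H+g_{k-1}(a/z))$. With $b=a/z$,
\begin{equation}\label{eq:V}
\partial_zV_k(z,a)=k\,m_k(b),\qquad V_k(z,a)-V_{k-1}(z,a+z)=z\,m_k(b).
\end{equation}
The first identity, and the second for $k=1$, are direct computations. For $k\geq2$, the second is equivalent to
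\[
(k-1)\bigl(g_{k-1}(b)-g_{k-2}(b+1)\bigr)=\E\frac{\Sigma_{k-1}}{b+\Sigma_{k-1}}.
\]
To verify this, put $\psi(x)=\ln(b+\Sigma_{k-2}+x)$. An independent equal-revenue variable $X$ satisfies $\E_X\psi(X)-\psi(1)=\int_1^\infty\psi'(x)\,dx/x=\E_X[X\psi'(X)]$. Now average over $\Sigma_{k-2}$ and use symmetry.

To prove~\eqref{eq:clock}, we may assume that some mean is positive, and hence that at least two are. Start with the buyers of positive mean and raise $z$ from $0$. Remove buyer $j$ when $z=\mu_j$, taking tied buyers one at a time. Let $k$ be the number of remaining buyers, $a$ the sum of the removed means, and $m=m_k(a/z)$.

The quantity $m$ never increases. Just before the last buyer $j$ is removed, it equals $\ln(Ha_j/\mu_j)\geq0$. Whenever $m$ decreases, continuously or after a removal, charge each remaining buyer $z$ times the decrease. For $z<\mu_i$ these decreases are those of $M_i$. At $z=\mu_i$, the decreases preceding the removal of $i$ sum to at most $\rho_i(\{\mu_i\})$. So the total charge is at most the left side of~\eqref{eq:clock}.

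Let $\Gamma$ be the charge so far, and consider $\Gamma+kzm-V_k(z,a)$, where $kzm=0$ if $k=0$. This tends to $0$ as $z\to0$. It is constant between removals by the first identity in~\eqref{eq:V}. At a removal, $\Gamma+kzm$ falls by $z\,m_k(b)$, and so does $V_k$ by the second identity. At the end, therefore, $\Gamma=V_0=\sum_i\mu_i$. This proves~\eqref{eq:clock}.

\medskip\noindent\textbf{Step (C): the mechanism.}
Give buyer $i$ the fees $\rho_i$, together with an atom of mass $2/A$ at fee $Aa_i$. Then replace each fee by its maximum with
\[
f_i=\max_{j\neq i}\Bigl(\frac{\mu_j}A-\sum_{l\neq i,j}\mu_l\Bigr).
\]
Note that $\mu_i\geq f_i$ if and only if $\mu_j\leq Aa_j$ for all $j\neq i$. The schedule has mass at most $C_n+\ln(T\lambda)+2/A\leq\lambda$.

Suppose $\mu_j\leq Aa_j$ for all $j$. Raising the fees then changes no acceptance decision, and~\eqref{eq:clock} gives $R\geq W$. If $\mu_i>0$, the right limit of $M_i$ at $\mu_i$ is at least $\ln(H/A)$. Hence each buyer accepts mass at most $C_n+\ln A+2/A$. This is below $\lambda/n$ for large $T$, so the allocation is feasible.

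Suppose instead that $\mu_j>Aa_j$ for some $j$. All other buyers reject every fee, so the allocation is feasible. Also $f_j\leq\mu_j$. On $(a_j,Ha_j]$ the measure $\rho_j$ has density $1/z$, and the atom contributes at least $2a_j$. Hence
\[
R\geq\min\{\mu_j,Ha_j\}-a_j+2a_j\geq\min\{W,HS\}.
\]
By \Cref{lem:ic}, $\lambda$ is achievable.\qed
\end{proof}

\subsection{Proof of \Cref{thm:upper}}
\begin{proof}
Let $\lambda$ be achievable. Each claimed bound eventually exceeds $\ln(nT)$, so after increasing $\lambda$ we may assume $\lambda\geq\ln(nT)$.

We need two estimates for the instances of \Cref{sec:hard}. Fix $i$. For $j\neq i$, the event that only $\xi_j$ equals $1$ has probability at least $q(1-nq)$. On this event $v_{(2)}\geq(1-\gamma)\min\{X_j/q,\gamma X_i\}$. Therefore
\begin{equation}\label{eq:displace}
S\geq(1-\gamma)(1-nq)\sum_{j\neq i}\min\{X_j,q\gamma X_i\}.
\end{equation}
Next, for $x\geq1$ the variable $\min\{X_i,x\}$ has mean $1+\ln x$ and variance at most $2x$. A union bound and Chebyshev's inequality give
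\begin{equation}\label{eq:tail}
\Pr[\Sigma>x]\leq\frac nx+\frac{2nx}{(x-n(1+\ln x))^2}\qquad\text{if }x>n(1+\ln x).
\end{equation}

\medskip\noindent\textbf{Part (a).}
Let $\ell=\ln\min\{n,T\}$, $q=1/(n\ell)$ and $\gamma=1/(\lambda\ell)$. Put
\[
x_0=\frac{\min\{n,T\}}{8\ell^3},\qquad\underline h=\frac{Hn}{4\ell},\qquad\overline h=\Bigl(1-\frac1\ell\Bigr)H(n-1)\ln x_0=(1-o(1))Hn\ell.
\]
Considering the outcomes in which exactly two $\xi_j$ equal $1$, we always have
\[
HS\geq H(1-\gamma)\binom n2q(1-q)^{n-2}\geq(1-\gamma)\underline h.
\]
Let $E_i$ be the event $\sum_{j\neq i}\min\{X_j,x_0\}\geq(n-1)\ln x_0$. Set $h_i=0$ if $\Sigma_{-i}>\underline h/2$. Otherwise set $h_i=\overline h$ on $E_i$, and $h_i=\underline h$ off $E_i$.

Condition~\eqref{eq:caps} is clear if $\Sigma\leq\underline h$. If $\Sigma>\underline h$, at most one $i$ has $h_i>0$, because $\Sigma\leq\Sigma_{-i}+\Sigma_{-j}$ for $i\neq j$. The only case left to check is $h_i=\overline h$. Then $X_i\geq\underline h/2$, so $q\gamma X_i\geq T/(8\ell^3)\geq x_0$. Now~\eqref{eq:displace} gives $HS\geq(1-\gamma)\overline h$, as required.

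By Chebyshev's inequality, $E_i$ fails with probability at most $2x_0/(n-1)\leq\ell^{-3}$. For $x=\underline h/2$ we have $n(1+\ln x)\leq2n\lambda\leq x/2$. So~\eqref{eq:tail} gives $\Pr[h_i=0]\leq9n/x=72\ell/(T\lambda)$. Since $1+\ln\overline h\leq3\lambda$ and $\overline h/\underline h\leq4\ell^2$, \Cref{lem:caps} yields
\begin{align*}
\lambda&\geq1+\ln\overline h-3\lambda\Bigl(\gamma+\frac{72\ell}{T\lambda}\Bigr)-\frac{\ln(4\ell^2)}{\ell^3}-\frac1\ell\\
&=1+\ln(nT\lambda\ell)-o(1)\ \geq\ \Phi(n,T)+1-o(1).
\end{align*}

\medskip\noindent\textbf{Part (b).}
Let $q=\gamma=H^{-1/3}$, $H'=(1-nq)H$ and $h_i=(H'-1)\Sigma_{-i}$. Let $X_j$ be the largest factor. For large $T$ we have $H'q\gamma X_j\geq nX_j\geq\Sigma$. So~\eqref{eq:displace} gives
\[
\frac{HS}{1-\gamma}\geq H'\min\{\Sigma_{-j},q\gamma X_j\}\geq\min\{H'\Sigma_{-j},\Sigma\}\geq\sum_i\min\{X_i,h_i\}.
\]
By \Cref{lem:caps},
\[
\lambda\geq(1-\gamma)\bigl(C_n+\ln(H'-1)\bigr)-nq=C_n+\ln H-o(1)\geq C_n+\ln(T\ln T)-o(1).
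\]

\medskip\noindent\textbf{Part (c).}
We may assume $\lambda\leq2\ln n$. Choose constants $\alpha,\tau>0$ with $T(1-e^{-\alpha})>1+2\tau$. Let $\gamma=0$ and $q=\alpha/n$. Set $h_i=\tau n\lambda$ if
\[
\Sigma_{-i}\leq(1+\tau)n\lambda\qquad\text{and}\qquad TS_{-i}\geq(1+2\tau)n,
\]
and set $h_i=0$ otherwise. If some $h_i>0$, then $\sum_j\min\{X_j,h_j\}\leq\Sigma_{-i}+\tau n\lambda\leq HS_{-i}\leq HS$. So~\eqref{eq:caps} holds.

The first condition fails with probability $O(1/\lambda)$. This follows from~\eqref{eq:tail}, since $x=(1+\tau)n\lambda$ satisfies $1+\ln x\leq(1+\tau/2)\lambda$ for large $n$.

For the second condition, let $N(x)=|\{j\neq i:X_j>x\}|$. Then
\[
S_{-i}=\frac n\alpha\int_0^\infty\Pr[\mathrm{Bin}(N(x),\alpha/n)\geq2]\,dx.
\]
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas} says that the empirical distribution function of $n-1$ independent samples is uniformly within $\delta$ of the true one, except with probability $2e^{-2(n-1)\delta^2}$. So with probability $1-o(1/\lambda)$,
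\[
N(x)\geq(n-1)\bigl(\min\{1,1/x\}-n^{-1/3}\bigr)\qquad\text{for all }x>0.
\]
Insert this deterministic bound into the integral, and let $\zeta(s)=1-(1+s)e^{-s}$. The Poisson limit and Fatou's lemma give, on the same event,
\[
\frac{S_{-i}}n\geq\frac{\zeta(\alpha)}\alpha+\int_0^\alpha\frac{\zeta(s)}{s^2}\,ds-o(1)=1-e^{-\alpha}-o(1).
\]
So the second condition holds on this event for large $n$. Hence $\Pr[h_i=0]=O(1/\lambda)$, and \Cref{lem:caps} gives
\[
\lambda\geq\bigl(1-O(1/\lambda)\bigr)\bigl(1+\ln(\tau n\lambda)\bigr)-\alpha\geq\ln(n\ln n)-O(1).
\]
This completes the proof.\qed
\end{proof}

\end{document}
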